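\documentclass[12pt, reqno]{amsart}
\usepackage[body={6.3in,9.3in}]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\F{\mathcal{F}}
\def\CF{\mathcal{CF}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\title[Cones of linearity of the polytrope map]{Cones of linearity of the polytrope map:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polytrope of an $n\times n$ matrix depends piecewise linearly on the matrix. A theorem of Tran asserts that the cones of linearity form the normal fan of an $n(n-1)$-dimensional polytope, and that its faces are indexed by the complete sets of connected relations. We write down such a polytope and derive the geometric assertions from a single identity. The assertion about the faces cannot be proved as stated: we show that it holds for $n\le 3$ and fails for every $n\ge 4$. It becomes true for all $n$ when completeness is replaced by an exchange condition, and the proof is then one application of linear programming duality.
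\end{abstract}

\maketitle

\section{Introduction}

In the max-plus algebra $(\R,\max,+)$, the eigenvalue $\lambda(A)$ of a matrix $A\in\R^{n\times n}$ is the largest mean weight of a cycle in the complete directed graph with edge weights $A_{ij}$ \cite{butkovic}. The \emph{polytrope} of $A$ is the subset of $\mathbb{TP}^{n-1}=\R^n/\R(1,\ldots,1)$ given by
\begin{equation}\label{eqn:pol}
Pol(A)=\Big\{x:\ \max_{i,j}\,(A_{ij}+x_j-x_i)=\lambda(A)\Big\}.
\end{equation}
The \emph{polytrope map} sends $A$ to the tropical extreme points of this set. Tran's main theorem on this map \cite[Theorem 1]{tran} makes three assertions.
\begin{enumerate}[(i)]
\item There is a fan in $\R^{n\times n}$ such that a unique set of linear functionals gives the polytrope map on the relative interior of each cone.
\item This fan is the normal fan of a polytope of dimension $n(n-1)$.
\item The face lattice of the polytope is isomorphic to $\CF[n]$, the poset of complete sets of connected relations.
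\end{enumerate}

This paper gives a short proof of (i) and (ii) for all $n$. We do not prove (iii) for all $n$, because it is false for $n\geq 4$. We prove it for $n\le 3$, and we determine the face lattice in general. For $u,v\in[n]$ put
\begin{equation}\label{eqn:Q}
Q_{uv}=\conv\Big\{\chi_P+\frac{n-|P|}{|C|}\,\chi_C:\ P\text{ a path from $u$ to $v$},\ C\text{ a cycle}\Big\},
\end{equation}
where $\chi$ denotes the incidence vector and $|\cdot|$ the number of edges.

\begin{thm}\label{thm:main}
Let $\F_n$ be the normal fan of the Minkowski sum $Q_n=\sum_{u,v}Q_{uv}$.
\begin{enumerate}[(a)]
\item Throughout the relative interior of a cone of $\F_n$, the polytrope map is given by one set of linear functionals, and this set determines the cone. Moreover, $\F_n$ is the coarsest complete fan on whose cones the map is linear.
\item The polytope $Q_n$ has dimension $n(n-1)$.
\item Its face lattice is isomorphic to $\B[n]$, the poset of balanced sets of connected relations (Definition \ref{defn:balanced}).
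\end{enumerate}
\end{thm}

\begin{thm}\label{thm:compare}
We have $\B[n]\subseteq\CF[n]$ for all $n$, with equality for $n\le 3$. For $n\ge4$ the poset $\CF[n]$ is not graded, so it is not isomorphic to the face lattice of any polytope.
\end{thm}

The idea in (\ref{eqn:Q}) is to pad each path with a multiple of a cycle until its total mass is $n$. Subtracting $\lambda(A)$ from the entries of $A$ then shifts the values of all generators by the same amount. This replaces the unbounded flow polyhedra and the flattening lemma of \cite{tran}. The face lattice is found directly, with no join algorithm and no analysis of join-irreducibles. Besides elementary facts on polytopes \cite{ziegler}, the only result we use without proof is Motzkin's transposition theorem.

\subsection*{Connections to literature}
The summand $Q_{vv}$ is a dilate of the normalized cycle polytope, whose support function is $\lambda$; see Sturmfels and Tran \cite{ST}. Encoding a cone by one graph of optimal edges per target comes from \cite{tran}, and so does the use of a Minkowski sum. Flows of prescribed total mass appear in the homogenized shortest path program of \cite[\S2.4]{tran.enum}. Without the normalization by $\lambda$, the regions of linearity of the Kleene star were studied by Joswig and Schr\"oter \cite{JS}. For acyclic graphs, the corresponding fan and an associated polytope were studied by Boege, Ferry, Hollering and Nowell \cite{BFHN}.

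It is known in network optimization that mutually compatible paths need not be the shortest paths of any weighting, and that duality decides whether they are. See Brostr\"om and Holmberg \cite{BH} for routing patterns and Bodwin \cite{bodwin} for unique shortest paths. Proposition \ref{prop:image} adapts that idea to a setting with cycles of weight zero. Our counterexample extends to all $n\geq 4$ a system of four paths on four nodes given in \cite[\S1.1]{bodwin}. We have not seen it observed before that such systems contradict (iii). The step of \cite{tran} that fails is Proposition 23, which takes for granted that every compatible family of trees comes from a matrix. All our references to \cite{tran} are to its arXiv version.

\subsection*{Organization}
Section \ref{sec:fan} proves parts (a) and (b) of Theorem \ref{thm:main}. Section \ref{sec:sets} defines the two indexing sets, and Section \ref{sec:iso} proves part (c). Theorem \ref{thm:compare} is proved in Section \ref{sec:compare}. Section \ref{sec:ex} illustrates the cases $n=3$ and $n=4$.

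\subsection*{Notation}
A \emph{graph} is a set of directed edges $ij=(i\to j)$ on $[n]$, possibly including loops. Paths and cycles are directed and simple, while walks may repeat nodes. A loop is a cycle, and the only path from $v$ to $v$ is the empty one. A node $u$ \emph{reaches} $v$ in a graph if the graph contains a path from $u$ to $v$. For a walk $W$, the matrix $\chi_W$ counts the uses of each edge, and $A(W)=\langle A,\chi_W\rangle$. We write $Q^A$ for the face of a polytope $Q$ on which $\langle A,\cdot\rangle$ is maximal. Thus $A$ and $B$ lie in the relative interior of the same normal cone exactly when $Q^A=Q^B$. We omit the empty face from face lattices; equivalently, one may adjoin a least element to $\CF[n]$ and $\B[n]$.

\section{Construction of $\F_n$}\label{sec:fan}

Put $\bar A_{ij}=A_{ij}-\lambda(A)$. Every cycle satisfies $\bar A(C)\le0$, and those with $\bar A(C)=0$ are \emph{critical}. Let $d_{uv}=d_{uv}(A)$ be the maximum of $\bar A(P)$ over the paths $P$ from $u$ to $v$, and call the maximizers \emph{longest paths}. Deleting a cycle from a walk does not lower its $\bar A$-weight, so $d_{uv}$ is also the maximum over walks. Hence $d(A)$ is the Kleene star of $\bar A$, and
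\begin{equation}\label{eqn:bellman}
d_{vv}=0,\qquad d_{iv}\ge\bar A_{ij}+d_{jv}\quad\text{for all }i,j,v.
\end{equation}
The following fact is classical (see \cite{butkovic}); we include its proof.

\begin{lem}\label{lem:kleene}
The tropical extreme points of $Pol(A)$ are the columns of $d(A)$.
\end{lem}
\begin{proof}
Averaging over a critical cycle shows that the maximum in (\ref{eqn:pol}) is always at least $\lambda(A)$. So $Pol(A)$ is cut out by the inequalities $x_i-x_j\ge\bar A_{ij}$, or equivalently by $x_u-x_v\ge d_{uv}$. By (\ref{eqn:bellman}) it contains column $v$, which is therefore its coordinatewise least vector with $x_v=0$. If this column is the coordinatewise maximum of two vectors of $Pol(A)$, then one of them has $x_v=0$ and so equals the column. Thus the columns are extreme. No other point is, since each $x\in Pol(A)$ satisfies $x_u=\max_v(d_{uv}+x_v)$.
\end{proof}

The polytrope map is therefore $A\mapsto d(A)$.

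\begin{prop}\label{prop:faces}
We have $Q_n^A\subseteq Q_n^B$ if and only if every longest path of $A$ is longest for $B$ and every critical cycle of $A$ is critical for $B$.
\end{prop}
\begin{proof}
Let $q_{P,C}$ be the generator in (\ref{eqn:Q}) given by $P$ and $C$. Its entries sum to $n$, so
\begin{equation}\label{eqn:key}
\langle A,q_{P,C}\rangle=n\lambda(A)+\bar A(P)+\frac{n-|P|}{|C|}\,\bar A(C).
\end{equation}
Since $n-|P|>0$, the point $q_{P,C}$ lies in $Q_{uv}^A$ exactly when $P$ is longest and $C$ is critical. A sum of points, one from each $Q_{uv}$, maximizes a functional on $Q_n$ exactly when each term maximizes it on its own summand. Hence $Q_n^A=\sum_{u,v}Q_{uv}^A$, and $Q_n^A\subseteq Q_n^B$ if and only if $Q_{uv}^A\subseteq Q_{uv}^B$ for all $u,v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $L_{uv}(A)$ be the set of linear functionals
$$\ell_{P,C}(X)=X(P)-\frac{|P|}{|C|}\,X(C),$$
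where $P$ is a longest path of $A$ from $u$ to $v$ and $C$ is a critical cycle of $A$. Each of them takes the value $d_{uv}(A)$ at $A$. By Proposition \ref{prop:faces}, the family $L(A)=(L_{uv}(A))$ is constant on the relative interior of each cone, and it computes $d$ on the closed cone.

Conversely, suppose $L(A)=L(B)$. We may assume $n\ge2$. Subpaths of longest paths are longest, so some edge $uv$ with $u\ne v$ is a longest path of $A$. Let $C$ be critical for $A$. Then $\ell_{uv,C}=\ell_{P,C'}$ for some path $P$ from $u$ to $v$ and some critical cycle $C'$ of $B$. The coefficient of $X_{uv}$ on the left is positive, which forces $P=uv$ and then $C'=C$. Thus $C$ is critical for $B$. Now any longest path $R$ of $A$, say from $i$ to $j$, satisfies $\bar B(R)=\ell_{R,C}(B)=d_{ij}(B)$, so it is longest for $B$. By symmetry and Proposition \ref{prop:faces}, $Q_n^A=Q_n^B$.

On a full-dimensional cone each $L_{uv}$ is a singleton, because its members agree on an open set. So distinct full-dimensional cones carry distinct linear maps, and any open set on which $d$ is linear lies in one cone of $\F_n$.
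\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
A functional $A$ is constant on $Q_n$ when $Q_n^0\subseteq Q_n^A$, that is, when all paths are longest and all cycles are critical. In that case $\bar A$ vanishes on the closed walks $1\to i\to j\to1$ and $1\to i\to 1$, so $\bar A_{ij}=\bar A_{i1}-\bar A_{j1}$. Thus $A$ has the form $A_{ij}=c+x_i-x_j$. Conversely, for a matrix of this form all paths are longest and all cycles are critical. These matrices form a space of dimension $n$, so $\dim Q_n=n^2-n$.
\end{proof}

\section{Complete and balanced sets of connected relations}\label{sec:sets}

The \emph{sink} $s(G)$ of a graph $G$ is the set of nodes reached by every node. It is strongly connected and no edge leaves it. A \emph{connected relation} is a graph that has a non-empty sink and contains a cycle. A \emph{system} is a list $\G=(G_1,\ldots,G_n)$ of connected relations with $v\in s(G_v)$ for all $v$. Systems are ordered by componentwise inclusion.

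A \emph{multigraph} is a non-negative integer $n\times n$ matrix, and it \emph{lies in} a graph if its support does. For any matrix $H$, let $\partial H$ be the vector of out-degrees minus in-degrees, so that $(\partial H)_i=\sum_j(H_{ij}-H_{ji})$.

\begin{defn}\label{defn:balanced}
An \emph{exchange} is a pair of lists of multigraphs $H=(H_1,\ldots,H_n)$ and $H'=(H'_1,\ldots,H'_n)$ with
$$\sum_vH_v=\sum_vH'_v\qquad\text{and}\qquad\partial H_v=\partial H'_v\ \text{ for all }v.$$
A system $\G$ is a \emph{balanced set of connected relations} if, for every exchange in which each $H_v$ lies in $G_v$, each $H'_v$ also lies in $G_v$. We write $\B[n]$ for the poset of these systems.
\end{defn}

One may think of $H_v$ as traffic bound for $v$. An exchange reroutes the traffic without changing the total load on any edge.

The rest of this section is needed only for Theorem \ref{thm:compare}. In \cite[Definition 10]{tran}, a connected relation is a non-empty union of \emph{circled trees}. These are the graphs $T\cup C$ with exactly one cycle, where $T$ is a spanning in-tree and $C$ is a cycle.

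\begin{lem}
The two definitions of a connected relation agree.
\end{lem}
\begin{proof}
A non-empty union of circled trees has a cycle and a non-empty sink. Conversely, let $v\in s(G)$ and let $C$ be any cycle of $G$. Choose a path in $G$ from $C$ to $v$ that meets $C$ only in its first node $c$. Together with $C$ minus the edge leaving $c$, it forms a path, which extends to a spanning in-tree $T\subseteq G$ rooted at $v$. Then $T\cup C$ is $T$ plus one edge, so it is a circled tree. This covers all edges on cycles. If $ij\in G$ lies on no cycle, then $i\neq v$. Replacing the edge of $T$ that leaves $i$ by $ij$ creates no new cycle, and so yields a circled tree containing $ij$.
\end{proof}

\begin{defn}[{\cite[Definition 11]{tran}}]\label{defn:complete}
A system $\G$ is a \emph{complete set of connected relations} if the following hold.
\begin{enumerate}[(a)]
\item If $u\in s(G_v)$, then $G_u=G_v$. Equivalently, the sinks of the distinct graphs in $\G$ partition $[n]$.
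\item For all $u,v$, the graphs $G_u$ and $G_v$ induce the same subgraph on the set of nodes that reach $s(G_u)$ in $G_v$.
\item Let $u,v,w$ be distinct, with $u$ and $v$ in different sinks. If $G_v$ contains a path $P$ from $w$ to $v$, and a path from $w$ to $u$ that is not a subpath of $P$, then $P\not\subseteq G_u$.
\end{enumerate}
We write $\CF[n]$ for the poset of these systems.
\end{defn}

\begin{rem}\label{rem:reading}
Our $G_v$ is the graph $\G(v)$ of \cite{tran}, where (b) is phrased through contractions of the graphs. The words ``in different sinks'' are not printed in condition (c) there. They must be understood, since the complete graph belongs to $\CF[n]$ according to \cite[Proposition 25]{tran}. Example \ref{ex:three} checks our reading against the enumeration in \cite{tran}.

Omitting those words would not rescue (iii). Let $n\geq 3$, and let $S_v$ consist of the loop $11$ and the edges $iv$ with $i\ne v$. For any distinct $u,v,w$, the system $(S_1,\ldots,S_n)$ with the edge $wu$ added to $S_v$ is complete under either reading. A greatest element would therefore have $wv,wu\in G_v$ and $wv\in G_u$, which violates the unrestricted form of (c). So the poset would have no greatest element.
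\end{rem}

\section{The lattice isomorphism}\label{sec:iso}

We attach a system to each matrix, show that this embeds the face lattice of $Q_n$ in the poset of systems, and then identify the image.

\subsection{From matrices to connected relations}
Define the \emph{slacks} of $A$ by
$$\sigma^v_{ij}=d_{iv}-d_{jv}-\bar A_{ij}.$$
They are non-negative by (\ref{eqn:bellman}). Put $G_v(A)=\{ij:\sigma^v_{ij}=0\}$ and $\G(A)=(G_v(A))_{v\in[n]}$. Along a walk $W$ from $a$ to $b$ the slacks telescope:
\begin{equation}\label{eqn:telescope}
\sigma^v(W)=d_{av}-d_{bv}-\bar A(W).
\end{equation}

\begin{lem}\label{lem:embed}
The graph $G_v(A)$ is the union of the critical cycles and the longest paths ending at $v$. The list $\G(A)$ is a system, and $\G(A)\le\G(B)$ if and only if $Q_n^A\subseteq Q_n^B$.
\end{lem}
\begin{proof}
By (\ref{eqn:telescope}), a cycle lies in $G_v(A)$ exactly when it is critical, and a path ending at $v$ does so exactly when it is longest. In particular $\G(A)$ is a system. Given $ij\in G_v(A)$, follow it by a longest path from $j$ to $v$. The resulting walk in $G_v(A)$ is either a path or returns to $i$. So $ij$ lies on a longest path to $v$ or on a critical cycle. The last statement now follows from Proposition \ref{prop:faces}.
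\end{proof}

\subsection{From connected relations to matrices}
We use Motzkin's transposition theorem \cite[\S7.8]{schrijver} in the following form. \emph{Let $E$ be a finite set, $V\subseteq\R^E$ a rational subspace, and $N\subseteq E$. Either some vector of $V$ is positive on $N$ and zero off $N$, or some integer vector of $V^\perp$ is non-negative on $N$ and not identically zero on $N$.}

\begin{prop}\label{prop:image}
A system is balanced if and only if it equals $\G(A)$ for some matrix $A$.
\end{prop}
\begin{proof}
Let $V\subseteq\R^{n^3}$ be the space of all arrays
\begin{equation}\label{eqn:V}
\tau^v_{ij}=x^v_i-x^v_j-A_{ij},\qquad A\in\R^{n\times n},\quad x^1,\ldots,x^n\in\R^n.
\end{equation}
For a list of matrices $Z=(Z_1,\ldots,Z_n)$ we have
$$\langle\tau,Z\rangle=\sum_v\langle x^v,\partial Z_v\rangle-\Big\langle A,\sum_vZ_v\Big\rangle.$$
So two lists of multigraphs $H,H'$ form an exchange exactly when $H'-H\in V^\perp$.

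The slack array $\sigma$ of a matrix $A$ belongs to $V$. If $(H,H')$ is an exchange and $H$ lies in $\G(A)$, then $\langle\sigma,H'\rangle=\langle\sigma,H\rangle=0$, so $H'$ lies in $\G(A)$. Thus $\G(A)$ is balanced.

Conversely, let $\G$ be balanced, and apply Motzkin's theorem with $N=\{(v,i,j):ij\notin G_v\}$. In the second alternative, the negative and positive parts of the integer vector form an exchange $(H,H')$ in which $H$ lies in $\G$ and $H'$ does not. This is excluded. Hence some array (\ref{eqn:V}) is non-negative, with $\tau^v$ vanishing exactly on $G_v$. Summing $\tau^v$ around a cycle gives $A(C)\le0$, with equality for the cycles in $G_v$. There is such a cycle, so $\lambda(A)=0$. Summing $\tau^v$ along a path from $u$ to $v$ gives $A(P)\le x^v_u-x^v_v$, with equality for the paths in $G_v$. There is such a path, so $d_{uv}(A)=x^v_u-x^v_v$. Therefore $\tau$ is the slack array of $A$, and $\G=\G(A)$.
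\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:embed}, the map $Q_n^A\mapsto\G(A)$ is well defined and is an order isomorphism onto its image. By Proposition \ref{prop:image}, the image is $\B[n]$.
\end{proof}

\section{Comparison of the two indexing sets}\label{sec:compare}

Theorem \ref{thm:compare} follows from Proposition \ref{prop:image} and the three propositions below.

\begin{prop}\label{prop:contained}
For every matrix $A$, the system $\G(A)$ is complete.
\end{prop}
\begin{proof}
Write $G_v=G_v(A)$. Minimizing (\ref{eqn:telescope}) over the walks from $w$ to $u$ shows that
\begin{equation}\label{eqn:reach}
w\text{ reaches $u$ in }G_v\iff d_{wv}=d_{wu}+d_{uv}.
\end{equation}
So columns $u$ and $v$ of $d$ differ by a constant on the set $U$ of nodes that reach $u$ in $G_v$. Hence $G_u$ and $G_v$ induce the same subgraph on $U$. If $u\in s(G_v)$ then $U=[n]$, which gives (a). Each edge of $G_u$ inside $s(G_u)$ lies on a cycle of $G_u$. That cycle is critical, so it lies in $G_v$. Thus reaching $s(G_u)$ in $G_v$ is the same as reaching $u$, which gives (b). In a violation of (c), $w$ would reach $u$ in $G_v$ and $v$ in $G_u$. Adding the two instances of (\ref{eqn:reach}) gives $d_{vu}+d_{uv}=0$. By (\ref{eqn:reach}) again, $v$ then reaches $u$ in $G_v$, so $u$ and $v$ lie in the same sink.
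\end{proof}

\begin{prop}\label{prop:small}
For $n\le3$, every $\G\in\CF[n]$ equals $\G(A)$ for some matrix $A$.
\end{prop}
\begin{proof}
By (b), all the $G_v$ induce the same graph on a given sink. Let $K$ be the union of these induced graphs. Also by (b), a cycle of $G_v$ through $u$ lies in $G_u$, hence inside $s(G_u)$. So every cycle of every $G_v$ lies in $K$.

\textbf{Case 1: at most two sinks.} Let $A$ be $0$ on $K$, $-1$ on the other edges of $\bigcup_vG_v$, and $-2$ elsewhere. Then $\lambda(A)=0$, and $d_{uv}$ is $0$ if $u,v$ share a sink and $-1$ otherwise. So $G_v(A)$ consists of $K$ and the edges of weight $-1$ that enter $s(G_v)$. This graph is $G_v$.

\textbf{Case 2: three sinks.} Now $K$ is a non-empty set of loops. For $\{u,v,w\}=\{1,2,3\}$, call the pair $(u,v)$ \emph{long} if $uw\in G_v$, and \emph{short} otherwise. If $(u,v)$ is short then $uv\in G_v$, since $u$ reaches $v$.

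Suppose $(u,v)$ is long. Then $(w,v)$ is short, because $G_v$ has no cycle of length two. The pair $(u,w)$ is short as well. Otherwise $uv\in G_w$, so $uv\in G_v$ by (b), and the paths $u\to v$ and $u\to w$ of $G_v$ violate (c).

Give the loops in $K$ weight $0$ and the other loops weight $-1$. For $u\neq v$ put
$$A_{uv}=\begin{cases}-1&\text{if $(u,v)$ is short},\\-2&\text{if $(u,v)$ is long and }uv\in G_v,\\-3&\text{if $(u,v)$ is long and }uv\notin G_v.\end{cases}$$
Then $\lambda(A)=0$, and $d_{uv}$ is $-1$ for short pairs and $-2$ for long pairs. Hence $uv\in G_v(A)$ exactly when $uv\in G_v$, and $uw\in G_v(A)$ exactly when $(u,v)$ is long. The graphs $G_v(A)$ and $G_v$ have the same loops, and neither has an edge from $v$ to another node. So they are equal.
\end{proof}

\begin{prop}\label{prop:large}
For $n\ge4$, the poset $\CF[n]$ has a maximal chain of length $n(n-1)$ and a chain of length at least $n(n-1)+1$.
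\end{prop}
\begin{proof}
Start from a cycle $G$ through all $n$ nodes and add the other $n(n-1)$ edges one at a time. The constant lists $(G,\ldots,G)$ so obtained form a chain in $\CF[n]$. Its first member is minimal, since each graph of a system contains a cycle. By (a), every complete system above that member is a constant list. So the chain is maximal.

For the longer chain, read the nodes modulo $n$ and define $A$ by
$$A_{11}=0,\qquad A_{i,i+1}=A_{i,i+2}=-2,\qquad A_{i,i+3}=-5\qquad(i\in[n]),$$
with all other entries equal to $-3$. Then $\lambda(A)=0$, and the loop $11$ is the only critical cycle. A path with two or more edges has weight at most $-4$. So for $u\ne v,v-3$, the edge $uv$ is the only longest path from $u$ to $v$. From $v-3$ to $v$ there are exactly two longest paths,
$$P_v:\ v-3\to v-1\to v\qquad\text{and}\qquad P'_v:\ v-3\to v-2\to v.$$
Each of the two families uses every edge $i\to i+1$ and every edge $i\to i+2$ exactly once, so
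\begin{equation}\label{eqn:relation}
\sum_v\chi_{P_v}=\sum_v\chi_{P'_v}.
\end{equation}

By (\ref{eqn:key}), the face $Q_n^A$ is a translate of a sum of $n$ segments with directions $\chi_{P_v}-\chi_{P'_v}$. By (\ref{eqn:relation}), its dimension is at most $n-1$. There is thus a chain of faces from $Q_n^A$ to $Q_n$ of length at least $n(n-1)-(n-1)$. Lemma \ref{lem:embed} and Proposition \ref{prop:contained} turn it into a chain in $\CF[n]$ that starts at $\G(A)$. It remains to find a chain of length $n$ that ends at $\G(A)$.

Let $e_v$ and $e'_v$ be the first edges of $P_v$ and $P'_v$. For any choice of non-empty sets $E_v\subseteq\{e_v,e'_v\}$, put
$$G_v=\{11\}\cup\{uv:\ u\ne v,\,v-3\}\cup E_v.$$
We claim that this list is complete. Each $G_v$ is a connected relation with sink $\{v\}$, so (a) holds. Let $u\ne v$. If a node $w\neq u$ reaches $u$ in $G_v$, then $w=v-3$ and $wu\in E_v$. In that case $w\ne u-3$, so $wu\in G_u$ as well, while $uw$ is in neither graph. All the graphs have the same loops, so (b) holds. A violation of (c) would require $w=v-3$ and $w=u-3$, which is impossible. This proves the claim.

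Let $\G^0$ be the system with $E_v=\{e_v\}$ for all $v$. Adding $e'_v$ to $G_v$ for $v=1,\ldots,n$ in turn gives a chain of length $n$ in $\CF[n]$. By Lemma \ref{lem:embed}, its last member is $\G(A)$.
\end{proof}

\begin{rem}
Each condition in Definition \ref{defn:complete} involves only two of the graphs, whereas an exchange may involve all $n$. For $n\geq 4$ this cannot be avoided. The system $\G^0$ is not balanced, by (\ref{eqn:relation}). However, any $n-1$ of the vectors $\chi_{P_v}-\chi_{P'_v}$ are linearly independent, as their coordinates on the edges $i\to i+2$ show. Given $v_0$, we can therefore choose $B$ with $B(P_v)>B(P'_v)$ for all $v\ne v_0$. For small $\varepsilon>0$, the systems $\G(A+\varepsilon B)$ and $\G^0$ agree in every position except $v_0$. So no collection of conditions, each involving fewer than $n$ of the graphs, characterizes $\B[n]$.
\end{rem}

\section{Examples}\label{sec:ex}

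\begin{ex}[$n=3$]\label{ex:three}
The proof of Proposition \ref{prop:small} lets us count $\CF[3]=\B[3]$ by hand. With one sink, we choose one of the $18$ strongly connected loopless graphs and any set of loops, giving $18\cdot8=144$ systems. With two sinks, we choose the partition, the loops, and a non-empty set of edges in each direction between the sinks, giving $3\cdot8\cdot3\cdot3=216$.

With three sinks, there are $7$ choices of loops. The long pairs form an independent set in the hexagon on the six ordered pairs, where two pairs are adjacent if they share their first or their second entry. There are $1,6,9,2$ such sets of sizes $0,1,2,3$, and each long pair comes in two variants. This gives $7(1+12+36+16)=455$ systems.

The total is $815$. It equals the sum of the $f$-vector $(68,207,267,186,72,14,1)$ reported in \cite[Example 27]{tran}.
\end{ex}

\begin{ex}[$n=4$]
The system $\G^0$ consists of the four circled trees
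\begin{align*}
G_1&=\{11,24,31,41\},& G_2&=\{11,31,42,12\},\\
G_3&=\{11,42,13,23\},& G_4&=\{11,13,24,34\}.
\end{align*}
Their paths of length two are the four paths of Bodwin's example \cite[\S1.1]{bodwin}. In the language of \cite{tran}, $\G^0$ is a complete connected function, so it should index a full-dimensional cone. But a matrix $B$ with $\G(B)=\G^0$ would satisfy
\begin{align*}
B_{24}+B_{41}&>B_{23}+B_{31},& B_{31}+B_{12}&>B_{34}+B_{42},\\
B_{42}+B_{23}&>B_{41}+B_{13},& B_{13}+B_{34}&>B_{12}+B_{24},
\end{align*}
and the sum of these inequalities is $0>0$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bodwin}
G.~Bodwin, \emph{On the structure of unique shortest paths in graphs}, Proceedings of SODA 2019. We cite the revised full version, arXiv:1804.09745.

\bibitem{BFHN}
T.~Boege, K.~Ferry, B.~Hollering and F.~Nowell, \emph{Polyhedral aspects of maxoids}, arXiv:2504.21068.

\bibitem{BH}
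P.~Brostr\"om and K.~Holmberg, \emph{Compatible weights and valid cycles in non-spanning OSPF routing patterns}, Algorithmic Operations Research \textbf{4} (2009), 19--35.

\bibitem{butkovic}
P.~Butkovi\v{c}, \emph{Max-linear Systems: Theory and Algorithms}, Springer, 2010.

\bibitem{JS}
M.~Joswig and B.~Schr\"oter, \emph{Parametric shortest-path algorithms via tropical geometry}, arXiv:1904.01082.

\bibitem{schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{ST}
B.~Sturmfels and N.~M.~Tran, \emph{Combinatorial types of tropical eigenvectors}, arXiv:1105.5504.

\bibitem{tran}
N.~M.~Tran, \emph{Polytropes and tropical eigenspaces: cones of linearity}, arXiv:1205.3186.

\bibitem{tran.enum}
N.~M.~Tran, \emph{Enumerating polytropes}, arXiv:1310.2012.

\bibitem{ziegler}
G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}
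\end{document}
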